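# Optimal density of hyperbolic tori and Arnol'd diffusion at fixed coupling in three time scales systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A slow rotator, a fast clock and a hyperbolic degree of freedom, with frequencies of orders $\eta^{1/2}$, $\eta^{-1/2}$ and $1$, are coupled by a perturbation of size $\varepsilon$. The hyperbolic tori were known to have gaps at most $e^{-s/\sqrt\eta}$ for trigonometric polynomial couplings with $\varepsilon=O(\eta^2)$. Here the high density theorem is proved for every analytic coupling, with a threshold for $\varepsilon$ independent of $\eta$ and with gaps $e^{-c/\eta}$. The best possible constant $c$ for small $\varepsilon$ is determined. As an application, heteroclinic chains and drift in a time $e^{O(1/\sqrt\eta)}$ are obtained at fixed $\varepsilon$, for almost every analytic coupling and all small $\eta$, even under a fast forcing of order $\eta^{-1/2}$.*

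*Keywords: KAM, whiskered tori, Hamilton–Jacobi, heteroclinic chains, Arnol'd diffusion*

## §1. The system.

We study the model of Gallavotti, Gentile and Mastropietro [GGM3]. It has canonical pairs $(A_1,\alpha)$, $(A_2,\theta)$, $(p,q)$, where $\alpha,\theta$ are angles. For $0<\eta<1$ put $\mu=\eta^{1/2}$ and $a=\mu A_1$. The Hamiltonian is

$$\mathcal H=\mu^{-1}\Omega A_2+H,\qquad H=H_0(a,pq)+F(\alpha,a,q,p,\theta),\tag{1.1}$$

with $\Omega>0$. In [GGM3] one has $H_0=h(a)+G(pq,a)$ and $F=\varepsilon f$.

The function $H_0(a,x)$ is real analytic. For $x=0$ and $a$ in a compact interval $J$ we assume

$$\partial_aH_0>0,\qquad m:=\partial_a^2H_0\ne0,\qquad g:=\partial_xH_0>0 .$$

Let $\mathcal S$ be the interval of values of $\omega=\partial_aH_0(a,0)$, $a\in J$, and let $\omega\mapsto a_\omega$ be the inverse map.

We determine $A_2$ by $\mathcal H=0$. The other variables obey

$$\dot\alpha=\mu H_a,\quad \dot a=-\mu H_\alpha,\quad \dot q=H_p,\quad \dot p=-H_q,\quad \dot\theta=\Omega/\mu .\tag{1.2}$$

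For $F=0$ the set $a=a_\omega$, $p=q=0$ is a hyperbolic torus with rotation vector $(\mu\omega,\Omega/\mu)$.

## §2. Characteristic parameters.

Fix $0<r\le1$ so that $H_0$ is holomorphic and bounded on the domain

$$\operatorname{dist}(a,J)<r,\quad |p|,|q|<r,\quad |\operatorname{Im}\theta|<r,\quad |\operatorname{Im}\alpha|<\xi .$$

Let $\mathcal B_\xi$ be the space of bounded holomorphic functions on this domain, with the supremum norm $\|\cdot\|$.

Fix $0<\delta\le r$ and $\tau\ge2$, and suppose $\xi\ge4\delta$. Define

$$\sigma=\frac\delta4,\qquad \nu=\frac\Omega\eta,\qquad M=\frac\nu\omega-1,\qquad \gamma=\gamma(\omega)=e^{-(\xi/2-\delta)M}.\tag{2.1}$$

Thus $M$ has order $\eta^{-1}$ and $\gamma\le e^{-\delta M}$. With $|k|=\sum|k_i|$, the admissible frequencies are

$$\mathcal S_\eta=\{\omega\in\mathcal S:\ |\omega k_1+\nu k_2|\ge\gamma(\omega)|k|^{-\tau}\ \text{ for all } 0\neq k\in\mathbb Z^2\}.\tag{2.2}$$

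In §§4, 5 and Appendix A1, the positive constants $C,c,\varepsilon_0,\eta_0$ depend only on $H_0,J,\Omega,r,\delta,\tau$. *They do not depend on $\eta$ or $\xi$.* We always assume $\eta\le\eta_0$.

To compare two sets of data $(\omega,\eta,F)$ and $(\omega',\eta',F')$ we use

$$\Lambda=|\omega-\omega'|+|\nu-\nu'|+\|F-F'\|,\qquad \Lambda_*=\Lambda+e^{-\delta M}+e^{-\delta M'} .$$

Note that $|\mu-\mu'|+|1/\mu-1/\mu'|\le C\Lambda$.

## §3. The invariance equation.

We look for tori $(\alpha,a,q,p)=K(\psi,\theta)$ on which $\dot\psi=\mu\omega$. Here $K=K_0+u$, with $K_0=(\psi,a_\omega,0,0)$ and $u$ periodic. Set

$$\mathcal D=\omega\partial_\psi+\nu\partial_\theta,\qquad \mathcal J(x_1,x_2,x_3,x_4)=(-x_2,\,x_1,\,-\mu x_4,\,\mu x_3).$$

The matrix $\mathcal J$ is antisymmetric. By (1.2), invariance means

$$E(K):=\mathcal J\mathcal DK-\nabla H(K,\theta)=0,\tag{3.1}$$

where the gradient is taken in $(\alpha,a,q,p)$. For every $K$, with $\ell=\partial_\psi K$ and $\langle\cdot\rangle$ the mean over $\mathbb T^2$,

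$$\langle\ell\cdot E(K)\rangle=0.\tag{3.2}$$

Indeed $\ell\cdot\nabla H$ is a $\psi$-derivative. The other term has mean $\nu\langle\partial_\psi u\cdot\mathcal J\partial_\theta u\rangle$, which equals its own negative after two integrations by parts.

Three time scales systems were introduced in [CG] in connection with planetary precession. For trigonometric polynomial $f$, the high density theorem of [GGM3] gives gaps at most $e^{-s/\sqrt\eta}$, for any fixed $s$, when $|\varepsilon|<O(\eta^{9/2+})$. For the pendulum model this condition was relaxed to $|\varepsilon|<O(\eta^2)$ in [GGM2, Theorem 1.4]. Both papers observe that small divisors first appear at order $\eta^{-1}$ of perturbation theory, and that observation is also our starting point. In the absence of the hyperbolic pair, exponentially small gaps go back to Neishtadt [N1].

Heteroclinic chains are obtained in [GGM3] from the splitting formula of [GGM1], with $\varepsilon$ below a power of $\eta$ that grows with the degree of $f$. Procesi [P] treats systems with more frequencies, again with polynomially small coupling. Isochronous systems, which have no gaps, are treated in [BB]. For recent work on the splitting see [Gu1]. The preprint [Gu2] concerns diffusion for residual sets of analytic autonomous systems. It excludes periodic forcing and gives no measure or time estimates.

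Our main result is Theorem 2, which removes every power of $\eta$ from the smallness condition and bounds the gaps by $C\gamma$. Theorem 3 shows that the constant $\xi/2$ in (2.1) cannot be increased. Theorem 4 gives chains and diffusion at fixed coupling. It includes, for almost every analytic coupling, the case of large fast forcing left open in [GGM3, §8].

## §4. Averaging.

We remove all the non-resonant harmonics in a single step. For functions on $\mathbb T^2$ we use the algebra norms

$$\|u\|_+=\sum_k|u_k|e^{(\xi-2\sigma)|k_1|+3\sigma|k_2|},\qquad \|u\|_-=\sum_k|u_k|e^{2\sigma|k|},$$

and the supremum $|u|_s$ over $|\operatorname{Im}\psi|,|\operatorname{Im}\theta|<s$. Let $P$ be the projection on the harmonics with $|k_1|\le M$. Then

$$|u|_{2\sigma}\le\|u\|_-,\qquad \|\partial u\|_-\le C\|u\|_+,\qquad \|(1-P)u\|_-\le\gamma^2e^{-\delta M}\|u\|_+ .\tag{4.1}$$

**Theorem 1.** *Let $\omega\in\mathcal S$ and $\|F\|<\varepsilon_0$. There is $\bar K=K_0+u$, holomorphic in $F$ and real for real $F$, such that*

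$$\|u\|_+\le C\|F\|,\qquad \|E(\bar K)\|_-\le C\|F\|\,\gamma^2e^{-\delta M}.\tag{4.2}$$

*For two sets of data,*

$$\|\bar K-\bar K'\|_-\le C(\Lambda+\gamma^2+\gamma'^2).\tag{4.3}$$

*Proof.* Write $E(K_0+u)=L_0u-R(u)$, where

$$L_0u=\big(-\mathcal Du_2,\ \mathcal Du_1-mu_2,\ -(\mu\mathcal D+g)u_4,\ (\mu\mathcal D-g)u_3\big),$$
$$R(u)=\nabla H(K_0+u,\theta)-\nabla H_0(K_0)-\nabla^2H_0(K_0)u .$$

Expand $R$ in powers of $u$. By Cauchy's estimates, a coefficient of degree $j$ coming from $F$ is bounded by $C\|F\|\sigma^{-j}$ for $|\operatorname{Im}\psi|<\xi-\frac32\sigma$, $|\operatorname{Im}\theta|<r$. The same bound then holds in $\|\cdot\|_\pm$, with $C$ independent of $\xi$. The coefficients coming from $H_0$ are constants bounded by $C\sigma^{-j}$, and they have $j\ge2$. Hence, on a ball of radius $\rho\le\sigma/2$ in either norm,

$$\|R(0)\|_\pm\le C\|F\|,\qquad \|R(u)-R(v)\|_\pm\le C(\|F\|+\rho)\|u-v\|_\pm .\tag{4.4}$$

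Let $P_0$ be $P$ followed by subtraction of the mean of the first component. It commutes with $L_0$. If $k\neq0$ and $|k_1|\le M$, then $|\omega k_1+\nu k_2|\ge\omega$. The Fourier multipliers of $\mu\mathcal D\pm g$ have modulus at least $g$, and $m\ne0$. So $L_0$ has an inverse of norm at most $C$ on the range of $P_0$.

By (4.4), the equation $u=L_0^{-1}P_0R(u)$ is solved by contraction, with $\|u\|_+\le C\|F\|$. The iteration preserves reality and holomorphy in $F$.

For this solution $PE=(\lambda,0,0,0)$ with $\lambda$ constant. Since $P\ell=\ell$, (3.2) gives $0=\langle\ell\cdot PE\rangle=\lambda$. Thus $E=-(1-P)R(u)$, and (4.1) gives (4.2).

For the primed solution we have $L_0u'-R(u')=E'+O(\Lambda)$ in $\|\cdot\|_-$, because $\|\partial u'\|_-\le C$. Apply $L_0^{-1}P_0$ and use (4.4):

$$\|u-u'\|_-\le\tfrac12\|u-u'\|_-+C\Lambda+C\|E'\|_-+\|(1-P)u'\|_- .$$

Together with $|a_\omega-a_{\omega'}|\le C\Lambda$, this proves (4.3). ∎

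## §5. Abundance of tori. Size of the gaps.

**Lemma 1.** *Every subinterval of $\mathcal S$ that contains $\omega$ and has length $\gamma(\omega)$ meets $\mathcal S_\eta$.*

*Proof.* Put $l=\gamma(\omega)$. On the interval, $\log\gamma=(1+O(l))\log l$, so $\gamma\le2l$. Condition (2.2) is automatic for $k_1=0$. For $|k_1|=j\geq1$ it can fail only within $2lj^{-3}$ of a point of $(\nu/j)\mathbb Z$. At most $1+5lj/\nu$ such points are relevant, and none is relevant if $j<c/\eta$. The excluded measure is at most $\sum_{j\ge c/\eta}4lj^{-3}(1+5lj/\nu)<l$. ∎

The next statement is proved in Appendix A1. It is uniform in $\eta$, and it involves only the second power of $\gamma$.

**Proposition 1.** *Let $\omega\in\mathcal S_\eta$ and $|E(\bar K)|_{2\sigma}\le\gamma^2\varrho$, with $\bar K=K_0+u$. Suppose that $\varrho$, $\|F\|$, $|u|_{2\sigma}$ and $|\partial_\psi u|_{2\sigma}$ are at most $c$. Then there are a solution $K$ of (3.1) and a map $\phi(\psi,\theta)=(\psi+O(\varrho),\theta)$ such that*

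$$|K-\bar K|_\sigma\le C\varrho,\qquad |K-\bar K\circ\phi|_\sigma\le C\gamma\varrho .\tag{5.1}$$

*The construction preserves reality and holomorphy in $F$.*

By Theorem 1 we may take $\varrho=C\|F\|e^{-\delta M}$. For real $F$ we obtain an invariant torus $\mathcal T_\omega$.

Both $\mathcal T_\omega$ and the image of $\bar K$ are graphs of bounded slope over $(\alpha,\theta)$. By the second bound in (5.1), these graphs differ by at most $C\gamma$. The first bound and (4.3) give $|K-K'|_\sigma\le C\Lambda_*$.

To construct the whiskers, put $\theta_t=\theta+\Omega t/\mu$ and $K_t=K(\psi+\mu\omega t,\theta_t)$. The curve $K_t+\zeta(t)$ solves (1.2) when

$$\dot\zeta_j=g_j\zeta_j+n_j(t,\zeta),\qquad (g_j)=(0,0,g,-g).$$

Here $n(t,0)=0$ and $|\partial_\zeta n|\le C(\mu+\|F\|+|\zeta|)$. For $t\le0$ consider

$$\zeta_3(t)=e^{gt}z+\int_0^te^{g(t-t')}n_3\,dt',\qquad \zeta_j(t)=\int_{-\infty}^te^{g_j(t-t')}n_j\,dt'\quad(j\ne3).\tag{5.2}$$

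Let $g_0=\min_Jg$. For $|z|<c$, (5.2) is a contraction on a small ball of the supremum norm with weight $e^{g_0|t|/2}$. The same holds with weight $e^{g_0|t|/4}$.

The local unstable whisker is $X^u(\psi,\theta,z)=K+\zeta(0)$. It is holomorphic in $(\psi,\theta,z,F)$ on a domain independent of $\eta$, and $X^u-K_0$ is bounded there. By the Schwarz and Cauchy inequalities, on a smaller domain,

$$X^u=(\psi,a_\omega,z,0)+O(\|F\|)\ \text{ in } C^2,\qquad \|\partial_FX^u\|\le C .\tag{5.3}$$

For real arguments, the solution $\zeta'$ belonging to other data satisfies (5.2) with $n$ changed by at most $C\Lambda_*(1+|t|)|\zeta'(t)|$. The weaker weight absorbs the factor $1+|t|$, so

$$|X^u-X'^u|\le C\Lambda_* .\tag{5.4}$$

The stable whisker is obtained by reversing time. Together with Lemma 1 and (4.3), this proves the main result.

**Theorem 2 (high density of tori).** *There are $\varepsilon_0,\eta_0,C>0$, independent of $\eta$ and $\xi\geq 4\delta$, such that the following holds for $\eta\le\eta_0$ and every real $F\in\mathcal B_\xi$ with $\|F\|<\varepsilon_0$.*

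*(a) For each $\omega\in\mathcal S_\eta$, the system (1.1) has an analytic invariant torus $\mathcal T_\omega$ with rotation vector $(\eta^{1/2}\omega,\eta^{-1/2}\Omega)$ and three-dimensional stable and unstable whiskers. The parametrizations of the torus and its local whiskers are holomorphic on the complex ball $\|F\|<\varepsilon_0$.*

*(b) The torus is a graph $(a,q,p)=Y_\omega(\alpha,\theta)=(a_\omega,0,0)+O(\|F\|)$, and*

$$\max|Y_\omega-Y_{\omega'}|\le C\big(|\omega-\omega'|+\gamma(\omega)+\gamma(\omega')\big).$$

*(c) Near any $\omega\in\mathcal S$ the gaps between these tori, both in frequency and in phase space, are at most*

$$C\gamma(\omega)=C\exp\Big[-\Big(\frac\xi2-\delta\Big)\Big(\frac{\Omega}{\eta\omega}-1\Big)\Big].$$

The following converse is proved in Appendix A2.

**Theorem 3.** *Let $H_0=a^2/2+pq$, $\Omega=1$ and $\xi>0$. For every small $\varepsilon>0$ there is a real $F(\alpha,\theta)\in\mathcal B_\xi$, independent of $\eta$ and of norm $O(\varepsilon)$, with the following property. For $\eta=1/n$ and all large integers $n$, any two invariant $C^1$ graphs $a=a_\pm(\alpha,\theta)$, $p=q=0$, with frequencies $\omega_-<1<\omega_+$, satisfy*

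$$\max|a_+-a_-|\ge\sqrt\varepsilon\,\eta^2e^{-\xi/(2\eta)} .$$

*Remarks.* (1) The order of the threshold is also optimal, since in this example $F=-pq$ destroys the hyperbolicity.

(2) For $F=\varepsilon f$, part (a) bounds from below the radius of convergence of the perturbation series, uniformly in $\eta$.

(3) If $f$ is a trigonometric polynomial of degree $N$ in $\alpha$, then $\|\varepsilon f\|\le C_f|\varepsilon|e^{N\xi}$. Since $\varepsilon_0$ does not depend on $\xi$, we can choose $\xi$ to make this bound equal to $\varepsilon_0/2$. The gaps are then at most $C(C_f'|\varepsilon|)^{M/(2N)}$.

(4) For small $\eta$, the set $\mathcal S_\eta$ contains all the frequencies allowed by the Diophantine condition of [GGM2, GGM3]. We do not construct the smooth normal form at $pq\ne0$ given in [GGM3, Theorem 3], which is not needed below.

## §6. Fast forcing. Hamilton–Jacobi equation and heteroclinic chains.

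From now on $\Omega=1$, $J=\mathcal S\subset(0,\infty)$, and

$$H=\frac{a^2}2+\frac{I^2}2+\mathcal V,\qquad \mathcal V=\cos\varphi-1+\varepsilon f(\alpha,\theta,\varphi)+\varepsilon_1f_1(\alpha,\theta,\varphi).\tag{6.1}$$

For $\varepsilon_1=0$ this is the pendulum model (5.7) of [GGM3], with $g=1$ and $a$ translated. The functions $f,f_1$ are real analytic and bounded by $1$ in the strip of width $2\xi$ around $\mathbb T^3$. Constants may now depend on $\xi$.

We require $f_1$ to have zero mean in $\theta$, which is true of every monochromatic forcing in the sense of [GGM3]. Write $f_1=\partial_\theta\Phi$, with $\Phi$ of zero mean in $\theta$, and put $\beta=\mu\varepsilon_1$. The canonical substitution $(A_1,A_2,I)\to(A_1,A_2,I)-\beta\nabla\Phi$ in $\mathcal H$ replaces $H$ by

$$\tfrac12(a-\mu\beta\Phi_\alpha)^2+\tfrac12(I-\beta\Phi_\varphi)^2+\cos\varphi-1+\varepsilon f .\tag{6.2}$$

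Near $I=\varphi=0$ there are analytic canonical coordinates in which the pendulum energy is a function of $pq$, with derivative $1$ at zero [CG, Appendix A9]. Take $\delta=r\le\xi/4$ so small that $|p|,|q|<r$ implies $|\varphi|<\min(\xi,\frac12)$. Then (6.2) has the form (1.1) with $\|F\|\le C(|\varepsilon|+|\beta|)$. *Hence Theorem 2 applies to (6.1) whenever*

$$|\varepsilon|\le\varepsilon_*,\qquad |\varepsilon_1|\le\varepsilon_*\eta^{-1/2},\tag{6.3}$$

where $\varepsilon_*$ is a small constant. Fix $c_1>0$ with $e^{-\delta M}\le e^{-c_1/\eta}$ on $\mathcal S$. We return to the original variables.

**Lemma 2.** *Assume (6.3) and $\omega\in\mathcal S_\eta$. The whiskers of $\mathcal T_\omega$ contain the graphs $(A_1,A_2,I)=\nabla U^{u,s}_\omega$ of two solutions of*

$$\mu^{-1}U_\theta+\tfrac12\eta U_\alpha^2+\tfrac12U_\varphi^2+\mathcal V=0\tag{6.4}$$

*on $\mathbb R^2\times[-\frac{3\pi}2,\frac{3\pi}2]$. They depend smoothly on $f$ and have the following properties.*

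*(i) $(\mu U_\alpha,U_\varphi)=(\omega,\pm2\sin\frac\varphi2)+O(\varepsilon_*)$ in $C^1$, with the sign $+$ for $U^u$.*

*(ii) The torus projects onto a surface $\varphi=\varphi_\omega(\alpha,\theta)=O(\varepsilon_*)$, on which $U^u$ and $U^s$ agree to first order.*

*(iii) If $f,f_1$ are fixed and $|\nu-\nu'|\le1$, then*

$$|\nabla U-\nabla U'|\le C\mu^{-1}\big(|\omega-\omega'|+|\nu-\nu'|+|\varepsilon-\varepsilon'|+|\beta-\beta'|+e^{-c_1/\eta}\big).$$

*(iv) There is a constant $\varphi_1>0$ such that, for $|\varphi|\le\varphi_1$, the derivative of $\nabla U$ with respect to $f$ in a direction $\hat f$ is at most $C\mu^{-1}|\varepsilon|\,\|\hat f\|$. This is the norm of $\mathcal B_\xi$, which involves only $|\varphi|<\frac12$.*

*Proof.* Transport the local whiskers by the flow of (6.2) for a fixed time. Choose this time so that the unperturbed whiskers cover $|\varphi|\le\frac{7\pi}4$.

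The motion of $\theta$ is explicit, and the vector field of $(\alpha,a,\varphi,I)$ has derivatives bounded uniformly in $\eta$. By Gronwall's inequality, the $C^2$ estimate in (5.3) and the comparison (5.4) survive the transport. So the transported whiskers are graphs, and (i) holds. We get (iii) from $A_1=a/\mu$ and $\mathcal H=0$. For small $|\varphi|$ no transport is needed, and (iv) follows from (5.3).

The torus is isotropic, because it is two-dimensional, lies in an energy level and is tangent to the flow. The derivatives of $\zeta(t)$ in $(\psi,\theta,z)$ tend to zero as $t\to-\infty$, while those of $K_t$ stay bounded. The invariant symplectic form therefore vanishes on the unstable whisker, and likewise on the stable one.

So the graphs are gradients, and (6.4) is the equation $\mathcal H=0$. Both graphs contain the torus, which gives (ii) after a choice of additive constants. ∎

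For $x=(\alpha,\theta)\in\mathbb R^2$ define

$$\Sigma_{\omega\omega'}(x)=U^u_\omega(x,\pi)-U^s_{\omega'}(x,-\pi).$$

Its gradient is periodic. At a critical point the two whiskers have the same $A_1,A_2$, and then the same $I>0$ by (6.4). So every critical point gives a heteroclinic orbit from $\mathcal T_\omega$ to $\mathcal T_{\omega'}$.

By (ii), $\Sigma_{\omega\omega}$ is itself periodic. Writing $\operatorname{osc}=\max-\min$, we define the *barrier*

$$B(\omega)=\min\Big\{\operatorname*{osc}_\theta\,\min_\alpha\Sigma_{\omega\omega},\ \operatorname*{osc}_\alpha\,\min_\theta\Sigma_{\omega\omega}\Big\}.$$

**Proposition 2.** *Assume (6.3). Suppose $B(\omega)\ge b$ on $\mathcal S_\eta$, where $e^{-c_1/(2\eta)}\le b\le1$. Then any two tori with frequencies in $\mathcal S_\eta$ are joined by a heteroclinic chain of at most $C/(\eta b)$ tori, with frequency steps at most $\eta b$.*

*Proof.* Let $\alpha_0$ and $\theta_0$ maximize the two partial minima, and put $\mathcal Q_\omega=(\alpha_0,\theta_0)+[0,2\pi]^2$. On $\partial\mathcal Q_\omega$ the function $\Sigma_{\omega\omega}$ exceeds its minimum by at least $b$.

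If $|\omega-\omega'|\le\eta b$, then (iii) shows that $\Sigma_{\omega\omega'}-\Sigma_{\omega\omega}$ oscillates by at most $b/2$ on $\mathcal Q_\omega$. Thus

$$\min_{\partial\mathcal Q_\omega}\Sigma_{\omega\omega'}\ge\min_{\mathcal Q_\omega}\Sigma_{\omega\omega'}+\frac b2,\tag{6.5}$$

and there is an interior critical point. Since $\gamma\ll\eta b$, Lemma 1 lets us move through $\mathcal S_\eta$ with all steps but the last between $\eta b/2$ and $\eta b$. ∎

## §7. The barrier for almost every coupling.

At fixed $\varepsilon$ we cannot rely on Melnikov's approximation. We instead differentiate the exact function $\Sigma_{\omega\omega}$ with respect to the coupling. Analytic approximations of localized perturbations are used qualitatively in [GT, Gu2]. The product measure and the discretization below follow the approach of [KH].

Take any real analytic $f_0$ and any $\kappa>0$ such that all the functions

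$$f=f_0+\kappa\sum_{k\in\mathbb Z^3}t_ke^{-3\xi|k|}\big(\cos k\cdot y+\sin k\cdot y\big),\qquad y=(\alpha,\theta,\varphi),\quad |t_k|\le1,\tag{7.1}$$

are bounded by $1$ in the strip of width $2\xi$. Let the $t_k$ be independent and uniformly distributed.

**Lemma 3.** *Let $\varepsilon_*$ and $\eta$ be small. Fix $\omega\in\mathcal S_\eta$ and $\varepsilon\ne0$, $\varepsilon_1$ as in (6.3). Then, for every $s>0$,*

$$\mathbb P\big(B(\omega)\le s\big)\le e^{C/\mu}(s/|\varepsilon|)^5 .$$

*Proof.* Let $\vartheta>0$ be a small constant and $n=\lceil\vartheta^{-2}\mu^{-1}\rceil$. Put

$$\chi(\varphi)=\frac1{2\pi}\mathcal F_n(\varphi-\pi)\sin^{2n}\frac\varphi2,\qquad \mathcal F_n(v)=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)e^{ijv}.$$

This is a nonnegative trigonometric polynomial of degree less than $2n$, with integral at most $1$. For complex $|\varphi|<\frac12$,

$$|\chi|\le ne^{n/2}\sinh^{2n}\tfrac14\le e^{-n}.\tag{7.2}$$

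The Fejér kernel satisfies $\mathcal F_n(v)\le\pi^2/(nv^2)$ on $[-\pi,\pi]$. So $\chi$ has mass $O(\vartheta)$ outside the arc $|\varphi-\pi|\le\vartheta\mu$. On that arc $\sin^{2n}\frac\varphi2\ge1-\mu$, so the mass there is $1-O(\vartheta+\mu)$.

Let $w$ lie in the span of $\cos\theta,\dots,\cos5\theta$, and let $|w|$ be its maximum modulus on the real circle. Replace $f$ by $f+\lambda\chi w$. Differentiating (6.4) gives $\frac d{dt}\partial_\lambda U=-\varepsilon\chi w$ along the orbits on each whisker. Therefore

$$\partial_\lambda\Sigma_{\omega\omega}(x)=\partial_\lambda U^u(x^u,\varphi_1)-\partial_\lambda U^s(x^s,-\varphi_1)-\varepsilon\int_{\varphi_1\le|\varphi|\le\pi}\chi w\,\frac{d\varphi}{\dot\varphi}.$$

The integral runs along the unstable orbit from $(x^u,\varphi_1)$ to $(x,\pi)$ and the stable orbit from $(x,-\pi)$ to $(x^s,-\varphi_1)$. On both, $\dot\varphi\ge c$ by (i).

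For $x\in[0,2\pi]^2$ we have $|x^{u,s}|\le C/\mu$. By (iv) and (7.2), the two boundary terms are constant up to $C\mu^{-2}e^{-n}|\varepsilon||w|$. On the short arc, $\dot\varphi=2+O(\varepsilon_*+\mu)$ and the angles stay within $C\vartheta$ of $x$. Hence

$$\partial_\lambda\Sigma_{\omega\omega}=\text{const}-\tfrac12\varepsilon w(\theta)+O(\vartheta+\varepsilon_*+\mu)\,|\varepsilon||w| .\tag{7.3}$$

Choose the constants so that the error is at most $\frac18|\varepsilon||w|$.

Suppose $f$ and $f+\chi w$ both belong to the convex family (7.1). Integrate (7.3) over $0\le\lambda\le1$ and minimize over $\alpha$. Since $\operatorname{osc}w\ge|w|$, the two functions $\min_\alpha\Sigma_{\omega\omega}$ differ by a function with oscillation at least $\frac14|\varepsilon||w|$. If each has oscillation at most $s$, it follows that

$$|w|\le8s/|\varepsilon| .\tag{7.4}$$

Now freeze all the $t_k$ except the $d\le Cn$ that occur in the products $\chi w$. Adding $\chi w$ translates these coordinates by a vector $v(w)$, linear in $w$. For small $\eta$, its components are at most $1/d$ whenever $|w|\le w_0:=e^{-Cn}$.

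Let $Z\subset[-1,1]^d$ be the set where $\operatorname{osc}_\theta\min_\alpha\Sigma_{\omega\omega}\le s$. By Fubini's theorem and (7.4),

$$c\,w_0^5\operatorname{vol}Z\le\int_{[-1-\frac1d,1+\frac1d]^d}\operatorname{vol}\{w:\ t+v(w)\in Z\}\,dt\le C\,2^d(s/|\varepsilon|)^5 .$$

This bounds the probability for the first oscillation in $B$. The second is treated in the same way, with $w$ in the span of $\cos\alpha,\dots,\cos5\alpha$. ∎

**Proposition 3.** *There is $\Gamma>0$ with the following property. For almost every $f$ in (7.1) and all sufficiently small $\eta$,*

$$B(\omega)\ge e^{-\Gamma/\mu}$$

*simultaneously for all $\omega\in\mathcal S_\eta$ and all $\varepsilon,\varepsilon_1$ satisfying (6.3) and $|\varepsilon|\ge e^{-1/\mu}$.*

*Proof.* For a large integer $j$, consider all admissible $(\omega,\nu,\varepsilon,\beta)$ with $j\le\mu^{-1}\le j+1$. Put $s=e^{-\Gamma j}$. Inside this set choose a net of mesh $s/j^2$ with at most $Cj^9s^{-4}$ points.

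By (iii), the barrier at any admissible point differs from the barrier at a nearest net point by at most $Cj(s/j^2+e^{-c_1j^2})\le s$.

By Lemma 3, the probability that $B\le2s$ at some net point is at most $e^{Cj}s^{-4}s^5$, with $C$ independent of $\Gamma$. For $\Gamma=C+1$ these probabilities are summable in $j$, and the Borel–Cantelli lemma applies. ∎

## §8. Drift and diffusion.

We now construct an orbit that follows the chain, using Bessi's variational method [B, BCV]. Assume the hypotheses of Proposition 2. Let $\omega_1,\dots,\omega_n$ be the frequencies of the chain, and set $\omega_0=\omega_1$, $\omega_{n+1}=\omega_n$.

*The action near one torus.* Let $U$ equal $U^s_\omega$ for $\varphi\le\varphi_\omega$ and $U^u_\omega$ for $\varphi\ge\varphi_\omega$. By (ii), this is a $C^1$ solution of (6.4).

The Lagrangian is $\mathcal L=\dot\alpha^2/(2\eta)+\dot\varphi^2/2-\mathcal V$, with $\theta=t/\mu$. Consider a curve in $|\varphi|\le\frac{3\pi}2$ from $(x,-\pi)$ to $(x',\pi)$. Completing the square gives

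$$\int\mathcal L\,dt=U^u_\omega(x',\pi)-U^s_\omega(x,-\pi)+D,\tag{8.1}$$
$$D=\tfrac12\int|v|^2dt,\qquad v=(\dot\alpha/\mu-\mu U_\alpha,\ \dot\varphi-U_\varphi).$$

Put $T=1/(\eta^2b)$. Suppose that the duration $T'=\mu(\theta'-\theta)$ satisfies

$$T\le T'\le T+1,\qquad |\alpha'-\alpha-\mu\omega T'|\le C .\tag{8.2}$$

Then there is a curve with these endpoints and

$$D\le C/(\eta T)=C\eta b .\tag{8.3}$$

To build it, follow the stable orbit from $(x,-\pi)$ for a time $T/4$. Then interpolate linearly, in unit time, to its asymptotic orbit on the torus. Do the same backwards from $(x',\pi)$. The orbit segments contribute nothing to $D$, and the interpolations contribute $O(\eta^{-1}e^{-cT})$. Join the two ends along the torus, with $\psi$ affine in time. By (8.2), $\dot\psi=\mu\omega+O(1/T)$, so this part contributes $O(1/(\eta T))$.

*Minimization.* For $0\le j\le n$ choose successively translates $\mathcal Q_j$ of $\mathcal Q_{\omega_j}$ by vectors of $2\pi\mathbb Z^2$. Do this so that (8.2) holds, with $\omega=\omega_j$, for all $x\in\mathcal Q_{j-1}$ and $x'\in\mathcal Q_j$.

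Consider points $x_j\in\mathcal Q_j$ and curves in $|\varphi|\le\frac{3\pi}2$ from $(x_{j-1},-\pi)$ to $(x_j,\pi)$. By (8.1),

$$U^u_{\omega_0}(x_0,\pi)+\sum_{j=1}^n\int\mathcal L\,dt-U^s_{\omega_{n+1}}(x_n,-\pi)=\sum_{j=0}^n\Sigma_{\omega_j\omega_{j+1}}(x_j)+\sum_{j=1}^nD_j .$$

The endpoints range over a compact set and the kinetic energy is coercive, so this functional has a minimizer. At the minimizer $D_j\le C\eta b$, by (8.3).

No $x_j$ lies on $\partial\mathcal Q_j$. Otherwise we could move it to the minimum in (6.5) and replace the adjacent curves, lowering the functional by at least $b/2-2C\eta b>0$.

No curve touches $|\varphi|=\frac{3\pi}2$. Such a curve would cross one of the intervals $\pi\le|\varphi|\le\frac{3\pi}2$ downwards. There $U_\varphi\ge1$, so the crossing would give $D_j\ge\pi$.

Each curve therefore solves the equations of motion. Differentiating (6.4) and using (i) gives $|\dot v|\le C|v|$ along it, except at the finitely many crossings of $\varphi=\varphi_{\omega_j}$, where $v$ is continuous. Hence

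$$\sup|v|^2\le CD_j\le C\eta b .\tag{8.4}$$

Stationarity in $x_j$ says that $\dot\alpha$ and $H$ are continuous at each junction, and so is $\dot\varphi^2$. By (8.4), $\dot\varphi>0$ on both sides. The curves thus form a single orbit.

When this orbit crosses $\varphi=\varphi_{\omega_j}$, (8.4) puts it within $\sqrt b$ of $\mathcal T_{\omega_j}$ in the variables $(\alpha,\theta,a,\varphi,I)$. Its total duration is at most $C\eta^{-3}b^{-2}$. Proposition 3 allows $b=e^{-\Gamma/\mu}$, and we obtain the following result.

**Theorem 4.** *Fix $\xi>0$ and a compact interval $\mathcal S\subset(0,\infty)$. There are $\varepsilon_*,\Gamma>0$ with the following property. Let $f_1$ be as in §6. For almost every $f$ in any family (7.1) there is $\eta_*>0$ such that, whenever*

$$\eta\le\eta_*,\qquad e^{-1/\sqrt\eta}\le|\varepsilon|\le\varepsilon_*,\qquad |\varepsilon_1|\le\varepsilon_*\eta^{-1/2},$$

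*any two tori $\mathcal T_\omega,\mathcal T_{\omega'}$ of (6.1), with $\omega,\omega'\in\mathcal S_\eta$, are joined by a heteroclinic chain. Some orbit passes in order within $e^{-\Gamma/(2\sqrt\eta)}$ of every torus of the chain, in a total time at most $e^{3\Gamma/\sqrt\eta}$.*

*Remarks.* (1) The time average of $A_1$ on $\mathcal T_\omega$ is $\omega\eta^{-1/2}$. The drift therefore covers the whole action interval, of length $|\mathcal S|\eta^{-1/2}$.

(2) Since $f_0$ is arbitrary and $\kappa$ may be arbitrarily small, the good couplings are dense in the unit ball. They are prevalent there in the sense of [HSY].

(3) The drift time is optimal up to the constant in the exponent. By [N2], the dependence of (6.2) on $\theta$ can be removed up to $O(e^{-c/\mu})$ by a canonical change of size $O(\mu)$. So $\frac12(a^2+I^2)+\cos\varphi$ changes only by $O(\varepsilon_*+\mu)$ during a time $e^{c/(2\mu)}$.

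(4) Theorem 2 and Proposition 2 apply to every analytic coupling. Theorem 4 is an almost everywhere statement and does not decide the case of a prescribed trigonometric polynomial. It also asserts neither transversality nor an asymptotic formula for the splitting.

## Appendix A1. Proof of Proposition 1.

We use a Newton scheme for the parametrization, as in [SZ, FLS]. The tangential correction is applied by composition, an idea of Villanueva [V] (see also [FH]). This is what limits the loss to $\gamma^2$. Uniformity in $\eta$ holds because $\mathcal J$ is never inverted.

Let $\mathbf e=(1,0,0,0)$ and $\sigma<s\le2\sigma$. Suppose $|K-K_0|_s$ and $|\ell-\mathbf e|_s$ are smaller than a small constant $c_0$, and

$$E(K)=\lambda\mathcal J\ell+Q,\qquad |\lambda|_s\le\gamma\varrho,\qquad |Q|_s\le\gamma^2\varrho,\tag{A1.1}$$

where $\lambda$ is a scalar function. Initially $K=\bar K$ and $\lambda=0$.

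Let $0<3d<s-\sigma$ and $\Delta=d^{-\tau-3}$. By (2.2), for $h$ of zero mean,

$$|\mathcal D^{-1}h|_{s-d}\le C\gamma^{-1}d\Delta\,|h|_s .\tag{A1.2}$$

The operators $\mu\mathcal D\pm g$ have inverses of norm at most $1/g$ on every strip. They are given by integration against $e^{-g|t|}$ along a half-line of the real linear flow.

*The transverse correction.* Let $L=\mathcal J\mathcal D-\nabla^2H(K,\theta)$. Differentiating $E$ and using the antisymmetry of $\mathcal J$ gives

$$L\ell=\partial_\psi E,\qquad \ell\cdot Ly-y\cdot L\ell=\mathcal D(\ell\cdot\mathcal Jy).\tag{A1.3}$$

By (3.2), $\ell\cdot Q=\ell\cdot E$ has zero mean. Put $h=\mathcal D^{-1}(\ell\cdot Q)$. We solve the following system for $y=(0,y_2,y_3,y_4)$, a scalar function $v$ and a constant $k$:

$$\ell\cdot\mathcal Jy=k-h,\qquad (Ly+v\mathcal J\ell+Q)_j=0\quad(j=2,3,4),\qquad \langle v\rangle=\langle\lambda\rangle .\tag{A1.4}$$

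With the coefficients evaluated at $K=K_0$, $F=0$, the system reads

$$y_2=h-k,\quad v=my_2-Q_2,\quad (\mu\mathcal D+g)y_4=Q_3,\quad (\mu\mathcal D-g)y_3=-Q_4 ,$$

and the prescribed mean of $v$ determines $k$. Its solution operator is bounded by $C$, with no loss of domain.

The actual system differs from this one by multiplication operators of norm $O(c_0+\|F\|)$. A Neumann series therefore solves (A1.4), with

$$|y|_{s-d}+|v|_{s-d}\le Cd\Delta\gamma\varrho .$$

The vector $Z=Ly+v\mathcal J\ell+Q$ has only a first component. By (A1.3) and (A1.4), $\ell\cdot Z=y\cdot\partial_\psi E$. Since $|E|_s\le C\gamma\varrho$ and $|\ell_1|\ge\frac12$, we get $|Z|_{s-d}\le C\Delta\gamma^2\varrho^2$.

For $\tilde K=K+y$ and $\tilde\ell=\partial_\psi\tilde K$, Taylor's formula gives

$$E(\tilde K)=(\lambda-v)\mathcal J\tilde\ell+\tilde Q,\qquad \tilde Q=Z-(\lambda-v)\mathcal J\partial_\psi y+O(|y|^2).$$

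Thus $|\tilde Q|_{s-2d}\le C\Delta^2\gamma^2\varrho^2$.

*The tangential correction.* Put $w=\mathcal D^{-1}(v-\lambda)$, so that $|w|_{s-2d}\le Cd^2\Delta^2\varrho$. If $\Delta^2\varrho$ is small, then $\phi=(\psi+w,\theta)$ maps the strip of width $s-3d$ into that of width $s-2d$, and $|\partial_\psi w|_{s-3d}\le\frac12$.

For $K_+=\tilde K\circ\phi$, the chain rule gives

$$E(K_+)=E(\tilde K)\circ\phi+(\mathcal Dw)\,\mathcal J\tilde\ell\circ\phi,\qquad \ell_+=(1+\partial_\psi w)\,\tilde\ell\circ\phi .$$

So $E(K_+)=\lambda_+\mathcal J\ell_++Q_+$, where

$$\lambda_+=\frac{(\lambda-v)\circ\phi-(\lambda-v)}{1+\partial_\psi w},\qquad Q_+=\tilde Q\circ\phi .$$

By Cauchy's estimates, (A1.1) holds on the strip of width $s-3d$ with $\varrho_+=C\Delta^3\varrho^2$. On that strip $|K_+-K|+|\ell_+-\ell|\le C\Delta^2\varrho$.

*Convergence.* Start from $s=2\sigma$ and use $d_j=2^{-j-3}\sigma$, $j\ge0$. The $\Delta_j$ grow geometrically, so for small $\varrho_0$

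$$\varrho_j\le(C\varrho_0)^{2^j},\qquad \sum_j\Delta_j^2\varrho_j\le C\varrho_0 .$$

All the smallness conditions persist. The iterates converge on the strip of width $\sigma$ to a solution satisfying the first bound in (5.1).

The $j$-th iterate differs from $\bar K\circ\phi_0\circ\dots\circ\phi_{j-1}$ by at most $\sum_i\sup|y^{(i)}|\le C\gamma\varrho_0$, where $y^{(i)}$ is the correction at step $i$. The compositions converge because the $w_i$ and their $\psi$-derivatives are summable. This gives the second bound in (5.1). Every step preserves reality and holomorphy in $F$. ∎

## Appendix A2. Proof of Theorem 3.

We use a quantitative form of the action criterion for invariant circles (compare [Ma]). Constants here depend on $\xi$. Let

$$F=\varepsilon\sum_{j\ge1}t_j\rho_j\cos(j\alpha-\theta),\qquad \rho_j=j^{-2}e^{-\xi j},$$

with $t_j$ independent and uniform in $[-1,1]$. For $\eta=1/n$, in the slow time $s=\mu t$, the equation of motion is $\alpha''=-F_\alpha(\alpha,\theta_0+ns)$. Define

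$$W(\theta_0)=\min_{\alpha(0)=0,\ \alpha(2\pi)=2\pi}\ \int_0^{2\pi}\big(\tfrac12\alpha'^2-F(\alpha,\theta_0+ns)\big)ds .$$

*Close tori force $W$ to be almost constant.* Let $d=\max|a_+-a_-|$. Invariance of the graph $a_-$ means that the form $a_-\,d\alpha-n^{-1}(\frac12a_-^2+F)\,d\theta$ is closed. All the admissible curves are homologous loops on $\mathbb T^2$. Their action is therefore

$$W_0+\tfrac12\int_0^{2\pi}(\alpha'-a_-)^2ds,$$

with $W_0$ independent of the curve and of $\theta_0$.

Solve $\alpha'=a_-+\lambda(a_+-a_-)$ with $\alpha(0)=0$. Since $\omega_-<1<\omega_+$, we have $\alpha(2\pi)<2\pi$ for $\lambda=0$ and $\alpha(2\pi)>2\pi$ for $\lambda=1$. Some intermediate $\lambda$ gives an admissible curve. Hence

$$W_0\le W(\theta_0)\le W_0+\pi d^2 .\tag{A2.1}$$

*For typical coefficients $W$ is not almost constant.* A minimizer solves the equation of motion and has mean velocity $1$, so $|\alpha'-1|\le C\varepsilon$. Since $F$ has zero mean in $\theta$, one integration by parts improves this to $|\alpha'-1|\le C\varepsilon/n$. Thus $n|\alpha(s)-s|\le1$ for small $\varepsilon$.

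As a function of $t_n$, $W(\theta_0)$ is concave and Lipschitz. Almost everywhere its derivative is

$$-\varepsilon\rho_n\int_0^{2\pi}\cos\big(n(\alpha(s)-s)-\theta_0\big)ds,$$

evaluated on a minimizer. Since $\cos1>\frac12$, the derivative of $W(\pi)-W(0)$ is at least $2\pi\varepsilon\rho_n$. Therefore

$$\mathbb P\big(|W(\pi)-W(0)|\le\pi\varepsilon\rho_nn^{-2}\big)\le n^{-2}.$$

Almost surely this event occurs for only finitely many $n$. For all other $n$, (A2.1) gives $d^2\ge\varepsilon n^{-4}e^{-\xi n}$. ∎
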